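\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\EE{{\mathcal E}}
\def\OO{{\mathcal O}}
\def\eps{\varepsilon}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\mult}{mult}

\title[The number of generating invariants]{The number of generating invariants for sums of fundamental representations of $\SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a sum of exterior powers of $\CC^n$, with multiplicities in the range of Weyl's theorem on polarization. We determine how many generators the ring $\CC[W]^{\SL_n}$ needs for large $n$. As soon as $W$ contains a summand $\Ext^k\CC^n$ with $3\le k\le n-3$, the logarithm of this number is $(n\dim W)^{1+o(1)}$, and for tensors of bounded order it is $n\dim W$ up to a constant factor. Thus a single trivector has $\exp(\Theta(n^4))$ generating invariants, and so has a single cubic form, while one copy of each fundamental representation leads to a doubly exponential number. We also show that Weyl's bound for the number of different tensors in a generator is essentially attained, and that the largest degree of a generator is $n^{(1/2+o(1))n}$.
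\end{abstract}

\maketitle

\section{Introduction}

To find a minimal generating set for a ring of invariants is the oldest problem of invariant theory, and the first thing one wants to know about such a set is its size. For binary forms, the question goes back to Cayley and Sylvester. Kac~\cite{Kac} and Popov~\cite{Pop} obtained lower bounds for it from Luna's slice theorem, and Kac's bound was sharpened by Dixmier, Erd\H{o}s and Nicolas~\cite{DEN}. Kadish~\cite{Kad} showed that for a fixed semisimple group, the number of generators grows faster than any polynomial along a ray of highest weights.

For antisymmetric tensors, the symbolic method of Grosshans, Rota and Stein~\cite{GRS} produces all invariants, but does not tell which of them are needed. Braun~\cite{Br} translated it into a calculus of colored hypergraphs. In this way he found a minimal generating set for sums of fundamental representations of $\SL_4$ and a generating set for $\SL_5$. The general case has long been regarded as difficult, see~\cite[\S 35]{Gur} and the discussion in~\cite{Br}. Derksen's degree bound~\cite{De} limits the degrees of the generators to $\exp(O(n^2\log n))$. Derksen and Makam~\cite{DM} showed that degrees exponential in $n$ occur for four cubic forms and for nine tensors of order three. Their theorem yields a generator of large degree, but not many generators.

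In this paper we determine the growth of minimal generating sets as $n$ tends to infinity. We work over $\CC$ and set $V=\CC^n$. For an $\SL_n$-module $W$, let $\mu(W)$ be the number of elements in a minimal homogeneous generating set of $\CC[W]^{\SL_n}$, and let $\beta(W)$ be the largest of their degrees. Our main objects are the \emph{sums of fundamental representations}
$$
W=\bigoplus_{i=1}^{n-1}\left(\Ext^iV\right)^{n_i}.
$$
The \emph{order} of $W$ is the maximum of $\min(i,n-i)$ over all $i$ with $n_i\neq0$. By Weyl's theorem~\cite[\S 9]{PV}, the generators for arbitrary multiplicities arise by polarization from the case $n_i\le\binom ni$. Throughout, $o(1)$ refers to $n\to\infty$ and is uniform in all other data. We write $x\asymp_k y$ if for large $n$ the ratio $x/y$ lies between two positive constants depending only on $k$.

\begin{theorem}\label{th:main}
Let $W$ be a sum of fundamental representations of $\SL_n$ of order $k\ge3$, with $n_i\le\binom ni$ for all $i$. Then
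$$
\log\mu(W)=(n\dim W)^{1+o(1)}.
$$
If $k$ is fixed, then $\log\mu(W)\asymp_k n\dim W$.
\end{theorem}

\begin{corollary}\label{cor:main}
For fixed $k\ge3$, the invariant ring of a single antisymmetric tensor of order $k$ has $\exp(\Theta(n^{k+1}))$ minimal generators. The invariant ring of $\Ext^1V\oplus\dots\oplus\Ext^{n-1}V$ has
$$
2^{2^{(1+o(1))n}}
$$
minimal generators. The same estimates hold for the length of the chain of syzygies.
\end{corollary}

Some restriction on the order is necessary, since $\mu(\Ext^2V)\le1$. Antisymmetry, on the other hand, is not essential. Our method also answers the question of Cayley and Sylvester for forms in many variables. We denote by $S_\lambda V$ the Schur module of a partition $\lambda$.

\begin{theorem}\label{th:forms}
If $\lambda$ is a partition of a fixed number $k\ge3$, then $\log\mu(S_\lambda V)\asymp_k n^{k+1}$. For forms of any degree $3\le k\le n/2$, we have $\log\mu(S^kV)=(n\dim S^kV)^{1+o(1)}$.
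\end{theorem}

The hypergraphs of~\cite{Br} have one vertex for each bracket, one edge for each tensor factor, and one color for each summand of $W$. The next two theorems describe how large the irreducible ones can be. Let $\kappa(U)$ be the least number such that the invariants of any number of copies of $U$ are generated by polarizations of invariants of $\kappa(U)$ copies. Weyl's bound $\kappa(U)\le\dim U$ is used in~\cite[\S 3]{Br} to limit the number of colors. It cannot be improved by much.

\begin{theorem}\label{th:colors}
For $3\le k\le n/2$, we have $\kappa(\Ext^kV)=\binom nk^{1-o(1)}$. If $k$ is fixed, then $\kappa(\Ext^kV)\asymp_k\binom nk$.
\end{theorem}

\begin{theorem}\label{th:degree}
Every sum $W$ of fundamental representations of $\SL_n$ satisfies $\beta(W)\le n^{(1/2+o(1))n}$, and equality holds if $n_i\ge n$ for all $i$. In particular, the largest hypergraph needed in a generating set has $n^{(1/2+o(1))n}$ vertices.
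\end{theorem}

As in~\cite{Kac,Pop}, the lower bounds come from a slice. The use of toral stabilizers with exponentially large weights, and of the moment map to find them, is due to Derksen and Makam~\cite{DM}. What we need is a \emph{single} tensor whose stabilizer is essentially a one-dimensional torus, acting with small weights on a large part of the slice and with huge weights on another part. We construct such tensors from Fibonacci numbers and from the ill-conditioned matrices of Alon and V\~u~\cite{AV}. For the upper bounds, Derksen's estimate is too weak by a factor of $n$ in the exponent. We replace it by an estimate obtained with the methods of Koll\'ar~\cite{Ko93} and Angehrn and Siu~\cite{AS} for effective base point freeness.

In Section~\ref{sec:slices}, we count generators in the slices attached to certain set systems, and in Section~\ref{sec:systems} we construct these systems. Section~\ref{sec:degrees} contains the degree estimate and can be read independently. The four theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:outlook} lists what remains open.

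\tableofcontents

\section{Invariants and slices}\label{sec:slices}

Let $G=\SL_n$, let $T$ be its diagonal torus, and let $\pi\colon W\to W/\!/G$ be the quotient map. The number $\mu(W)$ is the embedding dimension of $W/\!/G$ at the origin, and it bounds the embedding dimension at every other point. Suppose that the orbit of $v\in W$ is closed. Then the stabilizer $G_v$ is reductive, and we can write $W=\mathfrak gv\oplus N$ with a $G_v$-module $N$. By Luna's slice theorem~\cite{Lu}, the map $N/\!/G_v\to W/\!/G$ induced by $x\mapsto v+x$ is \'etale at the origin. Hence $\mu(W)$ is at least the number of minimal generators of $\CC[N]^{G_v}$.

We denote the standard basis of $\ZZ^n$ by $\eps_1,\dots,\eps_n$ and set $\eps_S=\sum_{i\in S}\eps_i$. A vector $w\in\QQ^n$ is also viewed as a linear form on $\ZZ^n$, and we write $w(S)=w(\eps_S)$. An index $i$ with $w_i=0$ is called a \emph{zero index}.

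\begin{definition}\label{def:rigid}
A \emph{rigid $k$-system} consists of a vector $w\in\QQ^n$ and a family $\EE$ of $k$-element subsets $S\subseteq\{1,\dots,n\}$ with $w(S)=0$, subject to the following conditions.
\begin{enumerate}[(R1)]
\item The nonzero $w_i$ are pairwise distinct, and $|w_i|>n|w_j|>0$ for some $i,j$.
\item Each $S\in\EE$ contains at most one zero index, and no two members of $\EE$ differ only in their zero indices.
\item There are rational numbers $m_S>0$ with $\sum_{S\in\EE}m_S\eps_S=(1,\dots,1)$.
\item The group $\Lambda=\ZZ^n/\langle\eps_S\mid S\in\EE\rangle$ has rank one.
\end{enumerate}
A set $I$ of indices is a \emph{core with constant} $K\in\ZZ_{>0}$ if there is $\chi\in\Lambda$ such that for all $i\in I$, we have $w_i\in\ZZ$ and $K\eps_i=w_i\chi$ in $\Lambda$.
\end{definition}

By (R3), the entries of $w$ sum to zero. So $w$ spans the Lie algebra of a one-dimensional torus $C\subseteq T$, and it can be evaluated on the weights of $T$.

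\begin{lemma}\label{le:stab}
Let a rigid $k$-system be given and let $\lambda$ be a partition of $k$. Then $S_\lambda V$ contains a vector $v$ with closed orbit such that $G_v^0=C$ and the centralizer of $C$ in $G_v$ is $T_v=G_v\cap T$. The character group of $T_v$ is $\Lambda/\ZZ(1,\dots,1)$.
\end{lemma}

\begin{proof}
Fix a Hermitian product on $S_\lambda V$ that is invariant under the unitary group. For $S\in\EE$, the weight space of weight $\eps_S$ is a Specht module and thus contains a unit vector $v_S$. Set
$$
v=\sum_{S\in\EE}\sqrt{m_S}\,v_S.
$$
Let $E_{ij}$ be the matrix units. If two members of $\EE$ differed by exchanging an index $i$ for an index $j$, then $w_i=w_j$, which (R1) and (R2) exclude. Hence $\langle E_{ij}v,v\rangle=0$ for $i\ne j$. Moreover, $\langle E_{ii}v,v\rangle=1$ for all $i$ by (R3). By the Kempf--Ness theorem~\cite{KN}, the orbit $Gv$ is closed. The character group of $T_v$ is clearly as claimed. It has rank one by (R3) and (R4), so $T_v^0=C$.

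Let $g\in G_v$ commute with $C$. Then $g$ preserves the coordinate lines of the nonzero indices, as well as the span $Z$ of the remaining ones. Let $j$ be a zero index and choose $S\in\EE$ containing it. Consider the sum of the weight spaces of weights $\eps_S-\eps_j+\eps_{j'}$, where $j'$ runs through the zero indices. This is a direct summand of $S_\lambda V$ under the centralizer of $C$. It has the form $Z\otimes U$, with $\GL(Z)$ acting on the first factor. By (R2), the component of $v$ in it is $\sqrt{m_S}\,v_S$, a nonzero element of $\CC e_j\otimes U$. Thus $g$ preserves $\CC e_j$, and $g\in T_v$.

It follows that $C$ is a maximal torus of the reductive group $G_v$. If $G_v^0\neq C$, then its Lie algebra is $\mathfrak{sl}_2$, and $w$ is proportional to the list of weights of an $n$-dimensional $\mathfrak{sl}_2$-module. These are integers of absolute value less than $n$, which contradicts (R1).
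\end{proof}

\begin{proposition}\label{prop:count}
Let a rigid $k$-system with core $I$ and constant $K$ be given, and let $W$ contain $S_\lambda V$ for a partition $\lambda$ of $k$. Let $p\ge1$ and $M>\ell\ge 1$. Suppose that $W$ contains
\begin{enumerate}[\rm(i)]
\item $p+n^2$ linearly independent weight vectors with weights $b\in\ZZ^I$ such that $0<w(b)\le\ell$, and
\item $n^2$ linearly independent weight vectors with weights $b$ such that $w(b)\le-M$.
\end{enumerate}
Set $t=\lfloor M/(Kp^2\ell^2)\rfloor$. Then $\mu(W)\ge(t+1)^{p-1}$. If $t\ge1$, then also $\kappa(W)\ge p$.
\end{proposition}

\begin{proof}
Take $v$ as in Lemma~\ref{le:stab}, and let $N$ be the slice at $v$. Since $\dim\mathfrak gv<n^2$, the slice contains linearly independent $T_v$-eigenvectors $u_0,\dots,u_p$, where $u_0$ has the character of a weight $b_0$ from (ii), and $u_1,\dots,u_p$ have the characters of weights $b_1,\dots,b_p$ from (i). Let $N_1$ be their span.

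The restriction map $\CC[N]^{G_v}\to\CC[N_1]^{T_v}$ is surjective. This is clear if $G_v=T_v$. Otherwise $T_v$ has index two in $G_v$, and any $h\in G_v\setminus T_v$ inverts $C$. Since $M>\ell$, the spaces $N_1$ and $hN_1$ have no $C$-weight in common. So $N_1\oplus hN_1$ is a direct summand of the $G_v$-module $N$. A $T_v$-invariant $f$ on $N_1$ without constant term extends to the $G_v$-invariant $f(x)+f(h^{-1}x')$ on this summand.

It remains to count the generators of $\CC[N_1]^{T_v}$. Let $x_0,\dots,x_p$ be the coordinates on $N_1$. There are nonconstant invariant monomials, because the character group has rank one and $w$ takes both signs on the $b_i$. Each of them is divisible by $x_0$. Choose one, say $x_0^{\alpha_0}\cdots x_p^{\alpha_p}$, with $\alpha_0$ minimal. Then \emph{every} invariant monomial of degree $\alpha_0$ in $x_0$ is a minimal generator.

We have $\sum_{i\ge1}\alpha_iw(b_i)\ge M$, so we may assume $\alpha_1\ge M/(p\ell)$. As $I$ is a core, $x_i^{Kw(b_1)}$ and $x_1^{Kw(b_i)}$ have the same character. For arbitrary integers $0\le t_2,\dots,t_p\le t$, we may therefore increase each $\alpha_i$ with $i\geq 2$ by $t_iKw(b_1)$ and decrease $\alpha_1$ by
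$$
\sum_{i=2}^p t_iKw(b_i)\le(p-1)tK\ell<\frac{M}{p\ell}.
$$
This gives $(t+1)^{p-1}$ different minimal generators.

Now let $t\ge1$. Choosing all $t_i=1$, we may assume that all $\alpha_i$ are positive. Consider the point $(v,0)$ of $W\oplus(W\otimes\CC^p)$. Its slice is $N\oplus(W\otimes\CC^p)$, and it carries an action of $\GL_p$. We repeat the argument with $N_1=\CC u_0\oplus(B\otimes\CC^p)$, where $B\subseteq W$ is spanned by weight vectors of weights $b_1,\dots,b_p$. All maps involved are $\GL_p$-equivariant. So the cotangent space of the quotient at $\pi(v,0)$ contains the $\GL_p$-module
$$
S^{\alpha_1}(\CC^p)^*\otimes\dots\otimes S^{\alpha_p}(\CC^p)^*,
$$
which has a Schur module with $p$ rows as a constituent. The cotangent space is a quotient of any $\GL_p$-stable space of generators. Polarizations of invariants of fewer than $p$ copies only yield Schur modules with fewer than $p$ rows, under $\GL_{p+1}$ and hence under $\GL_p$. Thus $\kappa(W)\ge p$.
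\end{proof}

\section{Rigid set systems}\label{sec:systems}

In both of our constructions, the nonzero entries of $w$ form a set that is stable under negation, and we name the corresponding indices by these entries. Negation fixes the zero indices and will preserve $\EE$. A \emph{pair} is a set $\{a,-a\}$ with $a\ne0$. We call a vector in $\QQ^n$ \emph{even} if it is fixed by negation.

\begin{remark}\label{re:perturb}
Suppose that a subfamily $\EE_0\subseteq\EE$ satisfies (R3) and that its span contains all even vectors. Then $\EE$ satisfies (R3). Indeed, $\sum_{S\in\EE}\eps_S$ is even. So we may add a small positive multiple of it and compensate by a small change of the $m_S$ with $S\in\EE_0$.
\end{remark}

Let $a_1,a_2,\ldots$ be the sequence $1,2,3,4,5,9,14,23,37,\ldots$, where $a_i=a_{i-1}+a_{i-2}$ for $i\ge6$. It grows like $\varphi^i$, where $\varphi$ is the golden ratio.

\begin{proposition}\label{prop:small}
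Let $k\ge3$ and $n=6L+z$ with $1\le z\le6$ and $L\ge6k$. Then there is a rigid $k$-system such that $w$ has $z$ zero entries and the nonzero entries $\pm a_1,\dots,\pm a_{3L}$. The set of all indices is a core with constant $2k$.
\end{proposition}

\begin{proof}
Condition (R1) is clear. Divide the nonzero indices into the $L$ \emph{blocks} $\{\pm a_{3j-2},\pm a_{3j-1},\pm a_{3j}\}$. Each block is the union of the two \emph{block triples} $\pm\{a_{3j-2},a_{3j-1},-a_{3j}\}$, and these have sum zero. Divide all indices into $z$ \emph{parts}, each consisting of one zero index and at least $k$ blocks.

Let $\EE_0$ consist of all $k$-subsets of a single part that are disjoint unions of pairs, at most one block triple, and possibly the zero index. As $k\ge3$, there are such sets both with and without the zero index. One of these two kinds contains a triple, and the other does not.

For each further solution of $a_i+a_j=a_l$ with $i<j$, we choose one $k$-set consisting of $\{a_i,a_j,-a_l\}$, of pairs and, if $k$ is even, of the first zero index. Adding these sets and their negatives to $\EE_0$, we obtain $\EE$. The nonzero indices of a member of $\EE$ determine its zero index, so (R2) holds.

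The permutations of a part that preserve $\EE_0$ act transitively on its nonzero indices. Give the sets containing the zero index a common coefficient, with total one. They then cover each nonzero index of the part by the same amount, which is less than one. A suitable common coefficient for the other sets fills the remainder. So $\EE_0$ satisfies (R3).

We now compute in $\Lambda$, using at first only $\EE_0$. Exchanging one pair for another in a set without a triple shows that all pairs of a part have the same class $c$. Let $\eps_0$ be the class of the zero index of this part. Adding a set to its negative, we find
$$
kc=0,\qquad (k-1)c+2\eps_0=0.
$$
So the span of $\EE_0$ contains all even vectors, and Remark~\ref{re:perturb} gives (R3). Moreover, the subgroup $\Lambda_0$ generated by the elements $c$ and $\eps_0$ of all parts is annihilated by $2k$.

Modulo $\Lambda_0$, we have $\eps_{-a}=-\eps_a$, and $\eps_{a_i}+\eps_{a_j}=\eps_{a_l}$ whenever $a_i+a_j=a_l$ with $i<j$. The equations $3=1+2$, $4=1+3$ and $5=1+4=2+3$ give $\eps_2=2\eps_1$. By induction, $\eps_a=a\eps_1$ for every nonzero entry $a$ of $w$. Since $w$ is a nonzero linear form on $\Lambda$, this proves (R4), and we can take $\chi=2k\eps_1$.
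\end{proof}

If $k$ grows with $n$, we need a core that contains almost all indices and has small entries. The few remaining indices must then produce a very large entry. We use the following theorem of Alon and V\~u~\cite{AV}: the largest absolute value of an entry of the inverse of an invertible $q\times q$ matrix with entries in $\{0,1\}$ is $q^{(1/2+o(1))q}$.

\begin{proposition}\label{prop:large}
Let $0<\epsilon<1/100$, let $n$ be sufficiently large in terms of $\epsilon$, and let $100\le k\le n/2$. Then there is a rigid $k$-system with a core $\{\pm1,\dots,\pm m\}$ with constant $2k$, such that $2m\ge(1-\epsilon)n$ and some entry of $w$ is at most $-\binom nk^9$.
\end{proposition}

\begin{proof}
We write $n=2m+2q+z$ with $z\in\{0,1\}$ and a number $q\le\epsilon n/4$ to be chosen. The vector $w$ will have $z$ zero entries and the nonzero entries $\pm1,\dots,\pm m$ and $\pm\gamma_1,\dots,\pm\gamma_q$. We call a set of nonzero indices \emph{short} if it has at most $\min(k/2,n/100)$ elements.

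\medskip\noindent
\textbf{Step 1: the large entries.}
We construct $\gamma\in\QQ^q$ with the following properties. The $|\gamma_j|$ are pairwise distinct and do not lie in $\{0,1,\dots,m\}$. One of them is at least $\binom nk^9$. Finally, there are $q$ short sets with sum zero whose equations determine $\gamma$ from the numbers $1,\dots,m$.

Suppose first that $k\le\eta n$, where $\eta=\eta(\epsilon)>0$ is small. Take $q=\lfloor\epsilon n/4\rfloor$ and
$$
\gamma_1=m+(m-1),\qquad\gamma_2=\gamma_1+m,\qquad\gamma_j=\gamma_{j-1}+\gamma_{j-2}.
$$
Then $\gamma_q\ge\varphi^q\ge\binom nk^9$ if $\eta$ is small enough.

Now let $k>\eta n$, and take $q=\lceil20n/\log_2n\rceil$. There is an invertible $q\times q$ matrix $A$ with entries in $\{0,1\}$ such that $A^{-1}$ has an entry, in position $(i_0,j_0)$ say, of absolute value at least $2\cdot2^{9n}$. Choose the entries of $b\in\ZZ^q$ independently and uniformly from the interval $[0,n^2/\sqrt{\log n}]$, and set $\gamma=A^{-1}b$.

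The conditions $\gamma_i=\pm\gamma_j$ for $i\neq j$ and $\gamma_i=a$ for integers $|a|\le m$ are $O(n^2/\log n)$ nontrivial affine equations for $b$. Each holds with probability $O(\sqrt{\log n}/n^2)$. Given the other entries of $b$, the inequality $|\gamma_{i_0}|<2^{9n}$ holds for at most one value of $b_{j_0}$. So some $b$ avoids all these events. Each $b_i$ is a sum of $O(n/\sqrt{\log n})$ distinct numbers from $\{1,\dots,m\}$, chosen greedily. Thus the rows of $A\gamma=b$ are the equations of sets with sum zero and $o(n)$ elements, and these are short.

\medskip\noindent
\textbf{Step 2: the family.}
Let $\EE$ consist of all $k$-sets with sum zero. Then (R1) and (R2) are clear. Put $J=\lfloor n/12\rfloor$ and consider the $2J$ pairwise disjoint triples $\pm D_j$, where
$$
D_j=\{2j,\ 3J+1-j,\ -(3J+1+j)\},\qquad 1\le j\le J.
$$
They have sum zero and lie in $\{\pm1,\dots,\pm m\}$. Let $\EE_0\subseteq\EE$ consist of the disjoint unions of pairs, at most one of these triples, and possibly the zero index.

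There are three classes of indices: the zero index if it exists, the $6J$ indices in the triples, and the rest. The permutations preserving $\EE_0$ act transitively on each class. The \emph{type} of $S\in\EE_0$ is the vector $(x_0,x_1)$ of the sizes of its intersections with the first two classes. The last two classes have $n/2+O(1)$ elements each. So for each $x_0\in\{0,z\}$, there are types with $x_1<k/3$ and types with $x_1>2k/3$. Hence $(kz/n,\,6Jk/n)$ lies in the relative interior of the convex hull of the types, and it is a convex combination of all types with positive rational coefficients. Distributing each coefficient evenly over the sets of its type and multiplying by $n/k$, we get (R3) for $\EE_0$.

As in the previous proof, $\EE_0$ forces all pairs to have the same class $c\in\Lambda$, with $kc=0$ and $2k\eps_0=0$. Remark~\ref{re:perturb} gives (R3) for $\EE$. If $k$ is odd, then $\eps_{D_j}\in\ZZ c$. If $k$ is even, then $\eps_{D_i}+\eps_{D_j}\in\ZZ c$ for $i\ne j$, and using three different triples we get $2\eps_{D_j}\in\ZZ c$. So the subgroup $\Lambda_0$ generated by $c$, $\eps_0$ and the $\eps_{D_j}$ is annihilated by $2k$.

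Every short set with sum zero can be completed to a member of $\EE$ by pairs and at most one $D_j$. Hence its class lies in $\Lambda_0$. Applied to triples, this gives $\eps_a\equiv a\eps_1$ modulo $\Lambda_0$ for $1\le|a|\le m$, as before. Applied to the sets from Step~1, it gives (R4).
\end{proof}

\section{Degrees of invariants}\label{sec:degrees}

The upper bounds for $\mu(W)$ will come from counting monomials. For this we need the following estimate.

\begin{proposition}\label{prop:degree}
Let $2\le k\le n$, and let $W\neq 0$ be a sum of $\GL_n$-submodules of tensor powers $V^{\otimes i}$ and $(V^*)^{\otimes i}$ with $i\le k$. Suppose that all weights of $W$ have Euclidean length at most $A$, where $1\le A\le k$. Then, with an absolute implied constant,
$$
\beta(W)\le(\dim W)^2\,A^n\,2^{O(n\sqrt{\log k})}.
$$
\end{proposition}

The proof has two stages. From the equations of a closed orbit, we first produce a log canonical centre of small dimension in the quotient. We then cut this centre down, at the cost of doubling the degree for each dimension. For klt and lc pairs and the Kawamata--Viehweg vanishing theorem, we refer to~\cite{KM}.

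We add two trivial summands to $W$, with coordinates $u_1,u_2$. From now on $W$ denotes the enlarged module, and we set
$$
N=\dim W,\qquad R=\CC[W]^G,\qquad X={\rm Spec}\,R,\qquad D=\dim X,\qquad P={\rm Proj}\,R.
$$
Since $G$ is connected and has no characters, $R$ is factorial. It has rational singularities by~\cite{Bou}, so $X$ is Gorenstein with canonical singularities. Let $\omega$ be a homogeneous generator of the canonical module, and let $a$ be its degree.

The map $X\setminus\{0\}\to P$ is a principal $\CC^*$-bundle away from the set $u_1=u_2=0$ of codimension two. With the ample divisor $H=\Div(u_1)$, we therefore have $R_d=H^0(P,dH)$ and $K_P\sim-aH$, and $P$ is $\QQ$-factorial. For $f\in R_d$, the open set $f\ne0$ of $P$ is the quotient of the hypersurface $f=1$ in $X$ by a cyclic group acting freely in codimension one. By~\cite[Prop.~5.20]{KM}, it follows that $P$ is klt. In the same way, for homogeneous $f_i$ and rational $c_i\ge0$, the divisor $\Delta=\sum c_i\Div(f_i)$ defines a klt pair at a point of $P$ if and only if it does so at the points of $X$ above it. The \emph{degree} of $\Delta$ is $t=\sum c_i\deg f_i$, so that $\Delta\sim_\QQ tH$.

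Choose coordinates on $W$ that are weight vectors. A \emph{circuit} is a nonconstant $T$-invariant monomial that has minimal support and is not a proper power of another one. It involves at most $n$ coordinates. Its exponents form a primitive linear relation among their weights modulo $(1,\dots,1)$. By Cramer's rule and Hadamard's inequality, the largest degree $\tau$ of a circuit satisfies
\begin{equation}\label{eq:tau}
\tau\le n^{3/2}A^{n-1}.
\end{equation}
The exponent vector of any $T$-invariant monomial is a nonnegative combination of those of circuits.

\begin{lemma}\label{le:torus}
\begin{enumerate}[\rm(i)]
\item If $Ty$ is closed, then each coordinate not vanishing at $y$ divides a circuit not vanishing at $y$.
\item The poles of the Hilbert series of a finitely generated graded $R$-module are roots of unity of order at most $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Ty$ is closed, some invariant monomial has the same support as $y$. Decomposing it into circuits gives (i).

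For (ii), let $\zeta$ be a root of unity of order greater than $\tau$. Suppose that $\zeta$ fixes $\pi(v)$, where $Gv\ne\{0\}$ is closed. Then $gv=\zeta v$ for some $g\in G$. Passing to the semisimple part of $g$ and to a translate of $v$, we may assume $g\in T$. Some circuit does not vanish at $v$, and its degree $d\le\tau$ satisfies $\zeta^d=1$. This is a contradiction. So the homogeneous invariants $f$ with $\zeta^{\deg f}\ne1$ have the origin as their only common zero in $X$. The module is finite over the algebra generated by finitely many of them, and hence $\zeta$ is not a pole.
\end{proof}

The first part of the next lemma is the inequality $D\le a\le N$ of Kempf~\cite{Kem} and Knop~\cite{Kn}. We include its proof, since we need it in terms of differential forms.

\begin{lemma}\label{le:mult}
The form $\pi^*\omega$ extends to a polynomial $D$-form on $W$ whose coefficients have degree at most $N-D$. In particular, $a>0$. If $v\in W$ and $\sum c_i\mult_v(f_i)\ge N$, then $(X,\sum c_i\Div(f_i))$ is not klt at $\pi(v)$.
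\end{lemma}

\begin{proof}
A $G$-stable prime divisor of $W$ is the zero set of an irreducible invariant $f$, and it maps onto the prime divisor $f=0$ of $X$. So the preimage of the singular locus of $X$ has codimension at least two, and $\pi^*\omega$ extends to $W$. At general points of the two divisors, $f$ is a local coordinate and the map between the divisors is smooth. So $\pi$ is smooth there. As the divisor of zeros of $\pi^*\omega$ is $G$-stable, it is empty. Thus the coefficients of $\pi^*\omega$ have no common factor.

Every rational invariant is a quotient of elements of $R$, so a general orbit has dimension $N-D$. Contract the volume form of $W$ with $N-D$ generically independent vector fields from $\mathfrak g$. The result is a $D$-form with coefficients of degree $N-D$ that generically has the same kernel as $\pi^*\omega$. It is therefore a polynomial multiple of $\pi^*\omega$. This proves the first assertion.

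Let $E$ be the exceptional divisor of the blow-up of $W$ at $v$, and let $\nu=\mult_v$ be its valuation. As a section of $\Omega^D(\log E)$, the form $\pi^*\omega$ has order along $E$ equal to $D$ plus the least multiplicity of a coefficient at $v$. This order is at most $N$.

Take a log resolution of the pair. Near the image of a general point of $E$, choose coordinates $y_i$ such that the pull-back of the boundary is $\sum b_i\Div(y_i)$ and, up to a unit,
$$
\omega=y_1^{r_1}\cdots y_D^{r_D}\ \frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_D}{y_D}.
$$
If the pair is klt at $\pi(v)$, then $r_i>b_i$ for all $i$. The order of $\pi^*\omega$ is then at least
$$
\sum r_i\nu(y_i)>\sum b_i\nu(y_i)=\sum c_i\nu(f_i)\ge N,
$$
a contradiction.
\end{proof}

We now fix the numbers
$$
\delta=n(2k+2)^{n^2},\qquad s=\left\lceil\sqrt{\log_2\delta}\,\right\rceil,\qquad j=(n^2+s)2^s.
$$
Recall from~\cite[Prop.~1.5]{Kaw} that if $(P,\Delta)$ is lc but not klt at $x$, then one of the lc centres through $x$ is contained in all others. It is called the \emph{minimal} lc centre at $x$.

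\begin{lemma}\label{le:centre}
Let $v\ne0$ have a closed orbit and satisfy $u_1(v)=u_2(v)=0$. Let $x\in P$ be its image. Then there is an effective $\QQ$-divisor $\Delta$ of degree at most $N\tau j$ such that $(P,\Delta)$ is lc but not klt at $x$, and its minimal lc centre at $x$ has dimension less than $s$.
\end{lemma}

\begin{proof}
Let $Y_0$ be the closure of $\CC\cdot Gv$, and put $m=\dim Gv$. Let $F\neq0$ be the space of forms of degree $j$ that vanish on $Y_0$, and let $Y_F\subseteq W$ be its zero set.

\medskip\noindent
\textbf{Step 1: the dimension of $\pi(Y_F)$ at $\pi(v)$ is at most $s$.}
The group $G$ is isomorphic to the variety of pairs of matrices $(g,h)$ with $gh=1$ and $\det g=1$, which has degree at most $n2^{n^2}$. The cone $Y_0$ is the closure of the image of $\CC\times G$ under a polynomial map of degree at most $k+1$. So $\deg Y_0\le\delta$ by B\'ezout's theorem. By Chardin's bound~\cite{Ch}, the Hilbert function of $Y_0$ in degree $j$ is at most $\delta\binom{j+m}{m}$.

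Let $Y$ be an irreducible component of $Y_F$ with $\pi(v)\in\pi(Y)$. It is a $G$-stable cone and so contains $Y_0$. By the definition of $F$, the cones $Y$ and $Y_0$ have the same Hilbert function in degree $j$. If $\dim Y>m+s$, then this value is at least
$$
\binom{j+m+s}{m+s}>\binom{j+m}{m}\left(\frac{j}{m+s}\right)^s\ge2^{s^2}\binom{j+m}{m}\ge\delta\binom{j+m}{m},
$$
which is impossible. So $\dim Y\le m+s$. General orbits in $Y$ have dimension at least $m$, whence $\dim\pi(Y)\le s$.

\medskip\noindent
\textbf{Step 2: from equations to invariants.}
Let $y\in W$ with $\pi(y)\notin\pi(Y_F)$. We claim that for some $l\ge1$, the ideal $(F)^l$ contains a homogeneous invariant of degree at most $l\tau j$ that does not vanish at $y$. Let $\Phi\colon W\to F^*$ be the evaluation map, and consider the equivariant map
$$
\Psi\colon W\to(\CC\oplus W)^{\otimes(\tau-1)j}\otimes F^*,\qquad y\mapsto(1,y)^{\otimes(\tau-1)j}\otimes\Phi(y).
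$$
It suffices to show that $\Psi(y)$ is not in the null cone, for then a homogeneous component of the pull-back of an invariant of some degree $l$ will do. By the Hilbert--Mumford criterion, it is enough to find for each $g\in G$ a $T$-invariant linear form that does not vanish at $\Psi(gy)$.

Let $y_0$ lie in the closed $T$-orbit in the closure of $Tgy$. Then $\pi(y_0)=\pi(y)$, so some weight vector $\phi\in F$ does not vanish at $y_0$. One of its monomials does not vanish at $y_0$ either. Complete each of the $j$ factors of this monomial to a circuit, using Lemma~\ref{le:torus}(i). We obtain a monomial $\psi$ of degree at most $(\tau-1)j$ such that $\psi\phi$ is $T$-invariant and nonzero at $y_0$, hence also at $gy$. The function $\psi\phi$ is a $T$-invariant linear form composed with $\Psi$. This proves the claim.

\medskip\noindent
\textbf{Step 3: the divisor.}
Elements of $(F)^l$ have multiplicity at least $l$ at $v$. Taking powers of finitely many invariants from Step~2, we get a linear system in some $R_d$ whose members have multiplicity at least $d/(\tau j)$ at $v$, and whose base locus $Z_0\subseteq P$ lies in the image of $Y_F$. By Step~1, the dimension of $Z_0$ at $x$ is less than $s$.

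Let $\Delta'$ be $N\tau j/d$ times the average of sufficiently many general members of the system. By Bertini's theorem, $(P,\Delta')$ is klt outside $Z_0$. By Lemma~\ref{le:mult}, it is not klt at $x$. We take for $\Delta$ the largest multiple of $\Delta'$ that is lc at $x$.
\end{proof}

To cut down the centre, we need to know that a Hilbert function cannot vanish for too long. It is important for Theorem~\ref{th:degree} that the following bound is nearly linear in $\tau$. Put
$$
r=\lceil100s\log_2(2\tau s)\rceil,\qquad L=3\tau r+s.
$$

\begin{lemma}\label{le:window}
Let $h\colon\NN\to\mathbb R_{\ge0}$ be a nonzero function of the form $h(d)=\sum_\zeta p_\zeta(d)\zeta^d$, where $\zeta$ runs through the roots of unity of order at most $\tau$, and the $p_\zeta$ are polynomials of degree less than $s$. Then $h(d)\ne0$ for some $d\le L$.
\end{lemma}

\begin{proof}
Let $\theta$ be the shift operator and $\nabla=\theta-1$. Put $Q=9r\tau^2$ and $B=(2Q)^s$. On polynomials of degree less than $s$, we use the norm $\|p\|=\sum_iQ^i|\nabla^ip(0)|$. Then $\nabla$ has operator norm at most $1/Q$, and
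$$
\max_{0\le d\le Q}|p(d)|\le\|p\|\le B\max_{0\le d<s}|p(d)|,
$$
where $d$ runs through integers.

The average $U_q=(1+\theta+\dots+\theta^{q-1})/q$ acts on a function $p(d)\zeta^d$ with $\zeta\neq1$ by applying the operator $q^{-1}(1-\zeta^q\theta^q)(1-\zeta\theta)^{-1}$ to $p$. If $q\le Q$ and $q|1-\zeta|\ge9$, this operator has norm at most $(1+e)/8<1/2$. For $\zeta=1$ and $rq\le Q/3$, we have $\|U_q^r-1\|\le e^{1/3}-1<1/2$. Two of our roots of unity have distance at least $4/\tau^2$, and the distance is at least $4/\tau$ if one of them is $1$.

Normalize $h$ so that $\max\|p_\zeta\|=\|p_{\zeta_0}\|=1$, and put $\eta=\tau^22^{-r}$. Apply $U_{3\tau^2}^r$ to the function $\zeta_0^{-d}h(d)$. The term of $\zeta_0$ becomes a polynomial of norm at least $1/2$. The other terms together have absolute value at most $\eta$ on $[0,Q]$. So the result has absolute value at least $1/(2B)-\eta$ at some $d<s$. Hence there is $d_0\le Q$ with
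$$
h(d_0)\ge\frac1{2B}-\eta.
$$

Suppose now that $h$ vanishes on $[0,L]$. The function $g=U_{3\tau}^rh$ vanishes on $[0,s]$, and on $[0,Q]$ it differs from a polynomial by at most $\eta$. This polynomial has norm at most $B\eta$, so $g\le(B+1)\eta$ on $[0,Q]$. One of the coefficients of $U_{3\tau}^r$, as a polynomial in $\theta$, is at least $1/Q$. Since $h$ is nonnegative and vanishes on $[0,L]$, we get $h(d_0)\le Q(B+1)\eta$. Together, the two bounds give
$$
2^r\le6\tau^2QB^2\le(2Q)^{2s+2}.
$$
But $\log_2(2Q)\le14\log_2(2\tau s)$, so this contradicts the choice of $r$.
\end{proof}

\begin{lemma}\label{le:nonvan}
Let $\Delta$ be an effective $\QQ$-divisor of degree $t$, and let $Z\subsetneq P$ be an lc centre of dimension less than $s$, with $(P,\Delta)$ lc at its generic point. Then some homogeneous $f\in R$ with $0<\deg f\le t+L+2$ does not vanish identically on $Z$.
\end{lemma}

\begin{proof}
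We use tie breaking, see~\cite[Prop.~8.7.1]{Ko07}, and~\cite[Lemma~2.16]{DB} for its local form. It allows us to replace $\Delta$ by an effective divisor of degree $t'<t+1$ that is lc at the generic point of $Z$ and has there a unique divisor $E$ of discrepancy $-1$, with centre $Z$.

Let $\rho\colon\tilde P\to P$ be a log resolution of $(P,\Delta+H)$ on which $E$ appears. Write $K_{\tilde P}+\Theta=\rho^*(K_P+\Delta)$ and $\tilde H=\rho^*H$. Let $q$ be the denominator of the coefficient of $E$ in $\tilde H$. For $d\ge0$, set
$$
L_d=\lceil d\tilde H-\Theta\rceil,\qquad L_d^+=\left\lceil d\tilde H-\Theta+\tfrac1{2q}E\right\rceil.
$$
Then $L_d^+=L_d+E$ if $q$ divides $d$, and $L_d^+=L_d$ otherwise. The divisor $\Theta-\frac1{2q}E$ has nonnegative coefficients along all nonexceptional prime divisors. Hence
$$
\mathfrak a=\bigoplus_dH^0(\tilde P,L_d)\ \subseteq\ \mathfrak a^+=\bigoplus_dH^0(\tilde P,L_d^+)
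$$
are homogeneous ideals of $R$. If $f\in\mathfrak a^+_d\setminus\mathfrak a_d$, then $E$ has coefficient zero in the pull-back of the effective divisor $\Div(f)$ on $P$. So $f$ does not vanish identically on $Z$. It remains to study the Hilbert function $h$ of $\mathfrak a^+/\mathfrak a$.

Let $d>t'$. We have
$$
L_d\sim_\QQ K_{\tilde P}+B_d+(d+a-t')\tilde H,
$$
where $B_d$ has simple normal crossings and coefficients in $[0,1)$. As $a>0$, Kawamata--Viehweg vanishing gives $H^1(\tilde P,L_d)=0$. Let $q$ divide $d$. Then $h(d)=h^0(Z,\mathcal F_d)$, where $\mathcal F_d=\rho_*\OO_E(L_d+E)$. Moreover, $E$ is not a component of $B_d$. So $(L_d+E)|_E$ is $\QQ$-linearly equivalent to the sum of $K_E$, a simple normal crossing divisor with coefficients in $[0,1)$, and the pull-back of an ample $\QQ$-divisor on $Z$. In this situation, Koll\'ar's vanishing theorem~\cite[Cor.~10.15]{Ko95} states that $H^i(Z,\mathcal F_d)=0$ for $i>0$.

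If $q'H$ is Cartier, then $\mathcal F_{d+q'}=\mathcal F_d\otimes\OO(q'H)$. Therefore $h$ is a quasi-polynomial of degree at most $\dim Z$ in the whole range $d>t'$. By Lemma~\ref{le:torus}(ii), it only involves roots of unity of order at most $\tau$. Over the generic point of $Z$, the divisor $L_0+E$ is effective and does not contain $E$. So $\mathcal F_0\ne0$, and the quasi-polynomial is not zero. We apply Lemma~\ref{le:window} to $d\mapsto h(\lfloor t'\rfloor+1+d)$ and obtain the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
We first show that the homogeneous invariants of positive degree at most
$$
\sigma=2^s(N\tau j+L+2)
$$
have the origin as their only common zero in $X$. Since $u_1$ and $u_2$ are among them, it suffices to consider points $x$ as in Lemma~\ref{le:centre}. Start with the divisor $\Delta$ from that lemma. Let $t$ be its degree and $Z$ its minimal lc centre at $x$, and take $f$ from Lemma~\ref{le:nonvan}. If $f(x)\ne0$, we stop.

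Otherwise, let $c$ be maximal such that $\Delta'=\Delta+c\Div(f)$ is lc at $x$. Then $c\le1$, and $c>0$ because $f$ vanishes identically on no lc centre through $x$. The variety $Z$ is still an lc centre of $\Delta'$, and another lc centre through $x$ lies in $\Div(f)$. So the minimal lc centre of $\Delta'$ at $x$ is strictly contained in $Z$. The degree $t'$ of $\Delta'$ satisfies
$$
t'+L+2\le2(t+L+2).
$$
We repeat the argument with $\Delta'$. The process stops at the latest when the centre is $\{x\}$, that is, after fewer than $s$ repetitions. The last invariant $f$ has degree at most $\sigma$.

We pass from $\sigma$ to $\beta$ by an argument known from the theory of tight closure, compare~\cite{Sm}. Let $\mathfrak b\subseteq R$ be the ideal generated by the invariants of positive degree at most $\sigma$. The ring $R$ is finite over the algebra that they generate. So a homogeneous $f$ of degree greater than $D\sigma$ satisfies a homogeneous equation $f^l+c_1f^{l-1}+\dots+c_l=0$ over this algebra. For reasons of degree, $c_i\in\mathfrak b^{iD}$. Thus $f$ is integral over $\mathfrak b^D$.

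By the Brian\c con--Skoda theorem of Lipman and Teissier~\cite{LT}, in a $D$-dimensional local ring with rational singularities the integral closure of $\mathfrak b^D$ lies in $\mathfrak b$. Since $\mathfrak b$ is primary to the irrelevant ideal, $f\in\mathfrak b$, and $f$ is not a minimal generator. Hence $\beta(W)\le N\sigma\le N^2\tau\,4^s\,n^{O(1)}$. The assertion follows from~\eqref{eq:tau} and $s=O(n\sqrt{\log k})$.
\end{proof}

\section{Numbers of generators}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{th:main},~\ref{th:forms} and~\ref{th:colors}]
Let $W$ be one of the modules in these theorems. As $\Ext^{n-i}V\cong\Ext^iV^*$, Proposition~\ref{prop:degree} applies with $A=k$. We have $\log\dim W=O(n)$ in all cases. Counting the monomials of degree at most $\beta(W)$ gives
$$
\log\mu(W)\le\dim W\cdot\log(\beta(W)+1)=O(n\log k\cdot\dim W).
$$
Together with Weyl's bound for $\kappa$, this proves all upper bounds.

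For the lower bounds, we use Proposition~\ref{prop:count}. If $W$ is a sum of fundamental representations, we may replace it by its dual and assume that it contains $\Ext^kV$. Let $W'$ be an isotypic component of $W$ of maximal dimension. Then $\dim W'\ge\dim W/(2k)$, and $W'$ is a multiple of $\Ext^iV$ or of its dual for some $i\le k$. We treat the first case. In the second, replace each weight $\eps_S$ taken from $W'$ below by $-\eps_{-S}$.

\medskip\noindent
\textbf{Case 1: $k$ is fixed.}
We use the system from Proposition~\ref{prop:small}, with $L=\lfloor(n-1)/6\rfloor$. For (i), take the weight vectors of $W'$ of weights $\eps_S$ with $S\subseteq\{a_1,\dots,a_L\}$. They span a fraction $\binom Li/\binom ni\ge7^{-k}$ of $W'$. Since $\dim W\ge\binom n3$, we get $p\asymp_k\dim W$ and $\ell=ka_L$. If $W=S_\lambda V$, the $\binom Lk$ weights of this form give the same conclusion.

For (ii), take the weights $\eps_S$, where $S$ is a $k$-subset of $\{-a_j\mid 5L/2\le j\le3L\}$. There are more than $n^2$ of them, as $k\ge3$, and we can set $M=a_{\lceil5L/2\rceil}$. Now $p$ is bounded by a polynomial in $n$, so
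$$
t=\left\lfloor\frac{M}{2kp^2\ell^2}\right\rfloor=\varphi^{L/2-O_k(\log n)}.
$$
Hence $\log\mu(W)\ge(p-1)\log(t+1)\asymp_k n\dim W$ and $\kappa(W)\ge p$. This proves all assertions for fixed $k$.

\medskip\noindent
\textbf{Case 2: $k$ is large.}
Fix $0<\epsilon<1/100$. By Case~1, we may assume $k\ge2/\epsilon$. For large $n$, we then have $n\le\binom nk^\epsilon\le(\dim W)^\epsilon$. We use the system from Proposition~\ref{prop:large}.

For (i), take the weights $\eps_S$ of $W'$, where $S$ consists of $m$ and of $i-1$ elements of $\{\pm1,\dots,\pm(m-1)\}$ with nonnegative sum. By symmetry, the number of these sets is at least
$$
\frac12\binom{2m-2}{i-1}\ge\frac{(1-3\epsilon)^k}{2n}\binom ni.
$$
If $W=S^kV$, take instead the products of the variable $m$ with monomials of degree $k-1$ in the core on which $w$ is nonnegative. They span a fraction at least $(1-\epsilon)^k/(2n)$ of $W$. Since $2^k\le\binom nk\le\dim W$, we obtain in both cases
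$$
p\ge(n\dim W)^{1-O(\epsilon)},\qquad\ell=n^2.
$$

For (ii), take the $k$-sets consisting of the smallest entry of $w$ and $k-1$ elements of the core. We can set $M=\binom nk^9-n^2$. We have $p\le\dim W\le n\binom nk^2$, and thus $2kp^2\ell^2\le M$. So $t\ge1$, and Proposition~\ref{prop:count} gives $\mu(W)\ge2^{p-1}$ and $\kappa(W)\ge p$. As $\epsilon$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The two modules have dimensions $\binom nk$ and $2^n-2$, so the first two assertions are special cases of Theorem~\ref{th:main}. The ring $\CC[W]^G$ is Cohen--Macaulay. Hence its minimal free resolution over the polynomial ring in its generators has length $\mu(W)-\dim W/\!/G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
Polarization preserves degrees. For the upper bound, we may therefore assume $n_i\le\binom ni$, so that $\dim W\le4^n$. Proposition~\ref{prop:degree} with $k=n$ and $A=\sqrt n$ gives
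$$
\beta(W)\le n^{n/2}\,2^{O(n\sqrt{\log n})}.
$$

For the lower bound, we use a second theorem of Alon and V\~u~\cite{AV}. It provides a multiset of subsets of $\{1,\dots,n\}$ that covers every index exactly $d=n^{(1/2+o(1))n}$ times, such that no proper nonempty submultiset covers all indices equally often. This multiset is an indecomposable $T$-invariant monomial on $\Ext^1V\oplus\dots\oplus\Ext^{n-1}V$ of degree at least $d$. By Carath\'eodory's theorem, its exponent vector is a nonnegative combination of those of at most $2^n$ circuits. By indecomposability, no coefficient exceeds one. So there is a circuit $x_{S_1}^{m_1}\cdots x_{S_l}^{m_l}$ with $l\le n$ and $\sum m_i\ge d/2^n$.

Since all multiplicities are at least $n$, we can place the basis vectors $e_{S_1},\dots,e_{S_l}$ in different summands of $W$. As in Lemma~\ref{le:stab}, the vector $v=\sum\sqrt{m_i}\,e_{S_i}$ has a closed orbit. Hence some homogeneous generator does not vanish at $v$. Its restriction to the span of the $e_{S_i}$ is $T$-invariant, and so it is a multiple of a power of the circuit. Its degree is therefore at least $d/2^n$.

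Finally, the hypergraph of an invariant of degree $d'$ has between $d'/n$ and $d'$ vertices.
\end{proof}

\section{An outlook}\label{sec:outlook}

Our results are asymptotic. They show that explicit lists like those of~\cite{Br} become doubly exponentially long, but they do not produce such lists for small $n$. For fixed $k$, we have not determined the constant in $\log\mu(\Ext^kV)\asymp_k n^{k+1}$, and we do not know whether $n^{-k-1}\log\mu(\Ext^kV)$ converges.

Sums of order two are not covered by Theorem~\ref{th:main}. There the tangent space of an orbit is comparable in size to the whole module, and a set system consisting of pairs cannot force the growth required in (R1). Such sums are close to tuples of matrices, for which even the exact maximal degree of a generator is unknown.

One can also fix the number $n\ge3$ of variables and let the degree of a form grow. The restriction $k\le n/2$ in Theorem~\ref{th:forms} excludes this range. The weights are then only polynomial in $k$, and the count in Proposition~\ref{prop:count} would have to be replaced by a count of partitions, as it is for binary forms in~\cite{Kac,DEN}.

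\end{document}
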